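\documentclass[10pt,final,journal]{IEEEtran}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On Optimal Binary Codes of Length $2d+1$ and Conference Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sloane and Seidel [\emph{Ann. New York Acad. Sci.} {\bf 175} (1970),
363--365] obtained a binary code of length $n$, size $2n+2$, and minimum
distance $(n-1)/2$ from every symmetric conference matrix of order $n+1$.
These codes are here shown to be optimal whenever $n>10^5$. In
particular, $A(q,(q-1)/2)=2q+2$ for all prime powers $q\equiv 1\pmod 4$
above $10^5$. The proof pairs codewords with nearly complementary
codewords and applies this pairing to the MacWilliams transform of the
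distance distribution. An analysis of the case of equality gives a
converse: for all sufficiently large $n\equiv 1\pmod 4$, the size $2n+2$
is attained only if there is a conference matrix of order $n+1$.
Finally, for fixed $j$ and large $n$ it is shown that
$A(n,(n-j)/2)\leq 2n+2j^2$, and codes of size $2n+2j^2-2j$ are
constructed for infinitely many $n$ whenever $j\geq 2$ is the order of a
Hadamard matrix.
\end{abstract}

\section{Introduction}

\IEEEPARstart{B}{inary} codes are written in this paper over the alphabet
$\{1,-1\}$, so a \emph{code} of length $n$ is a subset of $\{1,-1\}^n$.
Two words $v$ and $w$ that differ in exactly $i$ coordinates are at
(Hamming) \emph{distance} $i$ and have inner product $\ip vw=n-2i$. An
$(n,M,d)$ code has length $n$ and consists of $M$ \emph{codewords} at
pairwise distances at least $d$. We write $A(n,d)$ for the largest
possible $M$ and call a code of that size \emph{optimal}. Throughout,
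\[
j=n-2d,\qquad m=n-j=2d,
\]
so that the condition on distances reads $\ip vw\leq j$.

A \emph{Hadamard matrix} of order $k$ is a $k\times k$ matrix $H$ with
entries $\pm1$ and $HH^\top=kI$. A \emph{conference matrix} of order $k$
is a $k\times k$ matrix $W$ with zero diagonal, other entries $\pm1$, and
$WW^\top=(k-1)I$. We denote the all-one matrix by $J$ and the all-one
vector by ${\bf 1}$. For background on codes and on these matrices, the
reader may consult \cite[Chapter~2]{MS77}.

For $j\leq 0$, the bound of Plotkin and the constructions of Levenshtein
determine $A(n,d)$, provided that the required Hadamard matrices exist.
Plotkin's bound also covers $j=1$ with $d$ odd. The first case left is
thus $j=1$ with $d$ even, that is, $n\equiv1\pmod 4$ and $d=(n-1)/2$.
Sloane and Seidel \cite{SS70} showed in 1970 that
\begin{equation}
\label{eq:ss}
A(n,(n-1)/2)\geq 2n+2
\end{equation}
if there is a symmetric conference matrix of order $n+1$. Their
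\emph{conference matrix codes} are known to be optimal for $n=9$ and
$n=17$, and they are not optimal for $n=5$ and $n=13$. For large $n$, the
best upper bound that we know of is $2n+87$, which follows from a theorem
of Balla \cite{B23}.

Our approach has parallels in the study of shortened perfect codes by Krotov,
\"Osterg{\aa}rd, and Pottonen \cite{KOP11}, which builds on the work of
Best and Brouwer \cite{BB77}. There, a quadratic inequality for the
MacWilliams transform is combined with the fact that a codeword has at
most one codeword at distance $n-1$. In an optimal code every codeword
turns out to have such a partner, and the code is an orthogonal array. We
use two similar ingredients for codes with large minimum distance. The
distance to the partner is now unknown, and a substantial part of the
work is to control it.

Partners are studied in Section~\ref{sect:pairs}. In
Section~\ref{sect:opt} we prove that $A(n,(n-1)/2)\leq 2n+2$ for
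$n>10^5$, which gives an infinite family of exact values of $A(n,d)$.
Codes that attain this bound are examined in Section~\ref{sect:eq}. For
large $n\equiv 1\pmod 4$ they are so close to orthogonal arrays that a
conference matrix can be recovered from each of them.
Section~\ref{sect:gen} treats arbitrary fixed $j$, where the limit
superior of $A(n,d)-2n$ is found to be $(2+o(1))j^2$ as $j$ grows.

\section{Properties of Distant Codewords}
\label{sect:pairs}

In this section $C$ is an $(n,M,d)$ code with $j\geq1$ and $M\geq 2$. The
Euclidean norm of a vector and the Frobenius norm of a matrix are both
denoted by $\|\cdot\|$, and $X\preceq Y$ means that $Y-X$ is positive
semidefinite.

For $v\in C$, let $a(v)$ be the smallest number of coordinates in which
$v$ agrees with another codeword. Given a threshold $t$ with
\[
j\leq t\leq m/40,
\]
we call two codewords that agree in fewer than $t$ coordinates a
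\emph{pair}. The pairs are written as
\[
\{c_i+u_i,\ c_i-u_i\},\qquad 1\leq i\leq L,
\]
where $c_i$ and $u_i$ have entries $0,\pm1$ and complementary supports,
and we put $a_i=\|c_i\|^2$. Let $R$ be the set of codewords that belong
to no pair, and let $b=|R|$.

\begin{lemma}
\label{lem:pair}
The pairs are disjoint. For\/ $i\neq i'$ and\/ $w\in R$,
\begin{align}
|\ip{u_i}{u_{i'}}|,\ |\ip{c_i}{u_{i'}}| &\leq j-\ip{c_i}{c_{i'}},
\label{eq:uu}\\
|\ip{u_i}{w}| &\leq j-\ip{c_i}{w}\leq j+a_i.
\label{eq:uw}
\end{align}
In particular, $\ip{c_i}{c_{i'}}\leq j$.
\end{lemma}

\begin{IEEEproof}
Two words that each agree with $v$ in fewer than $t$ coordinates are at
distance less than $2t<d$, so $v$ has at most one partner. To get
(\ref{eq:uu}), average suitable two of the four inequalities
$\ip{c_i\pm u_i}{c_{i'}\pm u_{i'}}\leq j$. Finally, (\ref{eq:uw}) follows
from $\ip{c_i\pm u_i}{w}\leq j$.
\end{IEEEproof}

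Consequently $M=2L+b$ and
\begin{equation}
\label{eq:count}
\sum_{v\in C}\min\{a(v),t\}=2\sum_i a_i+tb.
\end{equation}

Let $G$ be the Gram matrix of $C$, and let
\[
N=mI+jJ-G.
\]
This matrix has zero diagonal, and its other entries
$N_{vw}=j-\ip vw$ are nonnegative. Put $r_v=\sum_wN_{vw}$ and
$\sigma_v=\sum_wN_{vw}^2$. The second part of the next lemma is a variant
of an inequality of Balla \cite{B23}.

\begin{lemma}
\label{lem:row}
The spectral radius of\/ $N$ is at most\/ $m+jM$. For every\/ $v\in C$,
\[
\sigma_v\leq m^2+j(r_v+m)^2/m.
\]
\end{lemma}

\begin{IEEEproof}
We have $N\preceq mI+jJ$, and the spectral radius of a nonnegative
symmetric matrix is its largest eigenvalue. This gives the first claim.
Let $f$ be row $v$ of $N$ with its diagonal entry replaced by $m$. Then
\[
2m\sigma_v\leq f^\top Nf\leq m(\sigma_v+m^2)+j(r_v+m)^2,
\]
which gives the second claim.
\end{IEEEproof}

We next show that, in a code with more than $2n$ words, most codewords
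have a partner very close to their complement.

\begin{lemma}
\label{lem:stab}
Let\/ $M=2n+e$ with\/ $e\geq1$, and let\/ $Q$ be the maximum of
\[
q(\theta)=2\theta(\theta-1)(\theta+1)^2
-(\theta+3)(\theta^2+2\theta+2e-3)
\]
for\/ $1\leq\theta\leq1+jM/m$. Then
\[
\Bigl(1-\frac{15t}{2m}\Bigr)\Bigl(2\sum_ia_i+tb\Bigr)
\leq\frac{mQ}8+jM+\frac{15j^2M}{2m}.
\]
\end{lemma}

\begin{IEEEproof}
Let $B=N/m$. We estimate
\[
\Phi=\tr(B^4-4B^2+3I)
\]
from above by eigenvalues and from below by entries.

As $G$ has rank at most $n$ and $mI-G\preceq N\preceq mI+jJ$, at least
$M-n$ eigenvalues of $B$ are at least $1$, and at most one exceeds $1$.
The spectrum of $B$ therefore consists of the spectral radius
$\theta\in[1,1+jM/m]$, of $M-n-1$ eigenvalues equal to $1$, and of
$\lambda_1,\ldots,\lambda_n\in[-\theta,1]$. From $\tr B=0$ we get
$\sum_k(\lambda_k+1)=-(\theta+e-1)$. Since
$\lambda^2-1\geq-2(\lambda+1)$, the number $\tau=\tr(B^2-I)$ satisfies
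\begin{equation}
\label{eq:tau}
\tau\geq\theta^2+2\theta+2e-3.
\end{equation}
The entries of $B$ are nonnegative, so
\[
\tr\bigl((I-B)(I+B)^2\bigr)=-\tau-\tr B^3\leq-\tau,
\]
that is,
\[
\sum_k(1-\lambda_k)(1+\lambda_k)^2\leq(\theta-1)(\theta+1)^2-\tau.
\]
Using $0\leq1-\lambda_k\leq\theta+1$ and then (\ref{eq:tau}), we obtain
\begin{align*}
\Phi&=(\theta^2-1)^2+\sum_k(\lambda_k^2-1)^2-2\tau\\
&\leq2\theta(\theta-1)(\theta+1)^2-(\theta+3)\tau\leq Q.
\end{align*}

For the lower bound, put $p_v=\sum_wB_{vw}^2$. In the expansion of
$\tr B^4$ over closed walks $v_0v_1v_2v_3v_0$, we keep only the walks
with $v_0=v_2$ or $v_1=v_3$. This gives
\[
\tr B^4\geq\sum_v\Bigl(2p_v^2-\sum_wB_{vw}^4\Bigr).
\]
Fix $v$, and let $\alpha=\min\{a(v),t\}$, $x=2(\alpha-j)/m$, and
$h=(1-x)^2$. The largest entry in row $v$ of $B$ is $1-2(a(v)-j)/m$, so
$B_{vw}^2\leq h$ for all $w$. It follows that
\[
\sum_wB_{vw}^4\leq h^2+(p_v-h)^2.
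\]
This is clear if $p_v\leq h$. If $p_v>h$, then by convexity the sum of
squares of numbers in $[0,h]$ with sum $p_v$ has a maximum at which one
of the numbers equals $h$, and the others then sum to $p_v-h$.

The contribution of $v$ to $\Phi$ is thus at least
\begin{align*}
\lefteqn{2p_v^2-h^2-(p_v-h)^2-4p_v+3}\qquad\\
&=(p_v+h-2)^2+(1-h)(3h-1)\\
&\geq4x-14x^2+12x^3-3x^4\geq4x-15x^2,
\end{align*}
where the last step uses $|x|\leq1/20$. As
$(\alpha-j)^2\leq t\alpha+j^2$, this is at least
$8(\alpha-j)/m-60(t\alpha+j^2)/m^2$. Now sum over $v$, multiply by $m/8$,
and use (\ref{eq:count}).
\end{IEEEproof}

\begin{corollary}
\label{cor:stab}
Let\/ $j\geq 1$ and\/ $e\geq1$ be fixed, and let\/ $M=2n+e$. Then\/
$\sum_ia_i=O(n)$ and\/ $b=O(n/t)$, with constants independent of\/ $t$.
\end{corollary}

The last lemma of this section is needed only in
Sections~\ref{sect:eq} and~\ref{sect:gen}. Bukh and Cox \cite{BC20}
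bounded the number of nearly orthogonal vectors by studying the kernel of
their Gram matrix. We follow that idea, with the variable bounds
(\ref{eq:uu}) in place of a uniform bound.

\begin{lemma}
\label{lem:kernel}
Let\/ $j$ be fixed, $\delta=1/(8j^2)$, $t=n^{1/4}$, and\/
$L\leq n+j^2+1$. If\/ $n$ is sufficiently large, then the Gram matrix\/
$\Gamma$ of\/ $u_1,\ldots,u_L$ has at most\/ $j^2$ eigenvalues in\/
$[0,\delta n]$.
\end{lemma}

\begin{IEEEproof}
Suppose that there are $\kappa\geq1$ such eigenvalues, counted with
multiplicity, and let $P$ be the orthogonal projection onto the sum of
their eigenspaces. Put $\Omega=\Gamma-nI$ and
$w_{ii'}=j-\ip{c_i}{c_{i'}}$ for $i\neq i'$. Then $\Omega_{ii}=-a_i$, and
$|\Omega_{ii'}|\leq w_{ii'}\leq2t$ by (\ref{eq:uu}). From
$(1-\delta)^2n^2P\preceq\Omega^2$ we get $P_{ii}=O(n^{-1/2})$. From
$-\tr(\Omega P)\geq(1-\delta)n\kappa$ we get
\begin{equation}
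\label{eq:kappa}
((1-\delta)n-t)\kappa\leq\sum_{i\neq i'}w_{ii'}|P_{ii'}|.
\end{equation}

The matrices $(\ip{c_i}{c_{i'}})$ and $(\ip{c_i}{c_{i'}}P_{ii'}^2)$ are
positive semidefinite, the latter by the Schur product theorem, so the
entries of each have a nonnegative sum. Hence
\begin{align*}
\sum_{i\neq i'}w_{ii'}&\leq jL^2+tL\leq(j+o(1))n^2,\\
\sum_{i\neq i'}w_{ii'}P_{ii'}^2&\leq j\kappa+\sum_ia_iP_{ii}^2
\leq(j+o(1))\kappa.
\end{align*}
The Cauchy--Schwarz inequality applied to (\ref{eq:kappa}) now gives
\[
\kappa\leq j^2(1-\delta)^{-2}+o(1)\leq j^2+3/8+o(1),
\]
and $\kappa$ is an integer.
\end{IEEEproof}

\section{Optimality of Conference Matrix Codes}
\label{sect:opt}

We first recall the codes and the bounds that are known for their
parameters.

\subsection{Earlier Results}

Let $n\equiv1\pmod4$. A conference matrix of order $n+1$ exists if $n$ is
a prime power, by Paley's construction, and it can exist only if $n$ is a
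sum of two squares \cite{LS66}. By changing the signs of rows and
columns, any such matrix can be made symmetric, with first row
$(0,1,\ldots,1)$ \cite{DGS71}. Deleting the first row and column then
leaves a symmetric matrix $S$ with $S{\bf 1}=0$ and $S^2=nI-J$. The rows
of $I+S$ and $I-S$, together with $\pm{\bf 1}$, have pairwise inner
products at most $1$. They form the code of Sloane and Seidel in
(\ref{eq:ss}).

Best et al.\ \cite{BBMOS78} proved that $A(9,4)=20$ and $A(13,6)=32$, and
\"Osterg{\aa}rd \cite{O11} proved that $A(17,8)=36$. We know of no larger
length at which a conference matrix code has been proved optimal.

For general $n$, shortening and the Plotkin bound give
$A(n,(n-1)/2)\leq4n-4$. Tiet\"av\"ainen \cite{T80} studied small positive
$j$ and conjectured that $A(n,d)=O(n)$ for $j=o(n^{1/3})$. Balla
\cite{B23} proved this with the bound $(2+o(1))n$. For fixed $j$, his
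Theorem~1 gives
\begin{equation}
\label{eq:balla}
A(n,d)\leq2n+\tfrac{27}{8}\bigl((2j+1)^3-1\bigr)+o(1),
\end{equation}
and $j=1$ yields the bound $2n+87$ mentioned earlier.

\subsection{An Inequality for the MacWilliams Transform}

From here to the end of Section~\ref{sect:eq}, we have $j=1$ and
$m=n-1$. Define
\[
s=\sum_{v\in C}v,\qquad T=\sum_{v\in C}vv^\top-MI.
\]
The matrix $T$ has zero diagonal. If $A'_k$ is the MacWilliams transform
of the distance distribution of $C$, then $\|s\|^2=M^2A'_1$ and
$\|T\|^2=2M^2A'_2$. Both vanish exactly when $C$ is an orthogonal array
of strength $2$.

Let $E=\sum_ic_ic_i^\top$, and let $E_0$ be $E$ with its diagonal
replaced by zeros.

\begin{lemma}
\label{lem:E}
Any two coordinates lie together in the supports of at most\/ $4t$ of the
vectors\/ $c_i$. Moreover,
\[
\|E_0\|^2\leq\sum_ia_i^2(a_i-1).
\]
\end{lemma}

\begin{IEEEproof}
Call an ordered pair of distinct coordinates, with a sign prescribed in
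each, a \emph{pattern}. Suppose that a pattern $\pi$ occurs in $c_i$ for
exactly $\nu_\pi$ indices $i$. After the two coordinates are deleted,
these vectors have squared norms $a_i-2$ and, by Lemma~\ref{lem:pair},
pairwise inner products at most $-1$. Their sum has nonnegative squared
norm, so
\[
\nu_\pi^2\leq\sum_{i:\ \pi\text{ occurs in }c_i}(a_i-1).
\]
Thus $\nu_\pi\leq t$, which proves the first claim. Since $c_i$ contains
$a_i(a_i-1)$ patterns, we also get
$\sum_\pi\nu_\pi^2\leq\sum_ia_i(a_i-1)^2$.

Let $c_i$ and $c_{i'}$ have equal nonzero entries in $x$ coordinates and
opposite nonzero entries in $y$ coordinates. Then $\|E_0\|^2$ is the sum
of $(x-y)^2-(x+y)$ over all $(i,i')$. For $i=i'$ the term is
$a_i(a_i-1)$. For $i\neq i'$ we have $x-y\leq1$. The term is then
nonpositive if $x\geq y$, and it is at most $y^2-y$ if $x<y$. So it is at
most $y(y-1)$, which is the number of patterns $\pi$ in $c_i$ such that
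the opposite pattern $-\pi$ occurs in $c_{i'}$. Therefore
\begin{align*}
\|E_0\|^2&\leq\sum_ia_i(a_i-1)+\sum_\pi\nu_\pi\nu_{-\pi}\\
&\leq\sum_ia_i(a_i-1)+\sum_\pi\nu_\pi^2,
\end{align*}
and the second claim follows.
\end{IEEEproof}

The following inequality gives both the bound and the structure of the
codes that attain it.

\begin{lemma}
\label{lem:main}
Let\/ $m\geq10^5$, $M=2n+e$ with\/ $e\in\{2,3\}$, and\/ $b\leq0.14m$.
Then
\begin{multline}
\label{eq:main}
\|T\|^2+\gamma\|s\|^2+(e-2)mM\\
\leq(4e+8)\sum_ia_i+4\tr(TE_0)+14mb
\end{multline}
with\/ $\gamma=1/20$. If\/ $b=0$, this holds with\/ $\gamma=2$.
\end{lemma}

\begin{IEEEproof}
We use the identities
\[
\|T\|^2=\sum_{v\in C}v^\top Tv,\qquad
z^\top Tz=\sum_{w\in C}\ip zw^2-M\|z\|^2,
\]
the second of which holds for every real vector $z$.

First consider a pair $v=c+u$, $v'=c-u$ with $\|c\|^2=a$. For any other
codeword $w$ we have $(1-\ip vw)(1-\ip{v'}w)\geq0$, or equivalently
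\[
\ip vw^2+\ip{v'}w^2\leq4\ip cw^2-4\ip cw+2.
\]
Summed over these $M-2$ codewords, the right-hand side becomes
\[
4(Ma+c^\top Tc-2a^2)-4(\ip cs-2a)+2(M-2).
\]
The terms with $w\in\{v,v'\}$ add $2n^2+2(n-2a)^2$. Subtracting $2Mn$, we
arrive at
\begin{multline}
\label{eq:paired}
v^\top Tv+v'^\top Tv'\leq-2(e-2)m+(4e+8)a\\
+4c^\top Tc-4\ip cs.
\end{multline}

Next consider $w\in R$. Put $y_w=-\ip ws$ and $\rho=M+m\leq3m+5$, so that
$r_w=\rho+y_w\geq0$. By Lemma~\ref{lem:row},
\begin{align}
w^\top Tw&=n^2+(M-1)-2r_w+\sigma_w-Mn\nonumber\\
&\leq(\rho+y_w)^2/m-(e-1)m.
\label{eq:single}
\end{align}
We add up (\ref{eq:paired}) and (\ref{eq:single}) over the code. Since
$2\sum_ic_i=s-\sum_{w\in R}w$ and $\tr(TE)=\tr(TE_0)$, the result is
\begin{multline}
\label{eq:sum}
\|T\|^2+2\|s\|^2+(e-2)mM\leq(4e+8)\sum_ia_i\\
+4\tr(TE_0)+\sum_{w\in R}\Bigl(\frac{(\rho+y_w)^2}m-m-2y_w\Bigr).
\end{multline}
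This settles the case $b=0$.

In general, write $y^+=\max\{y,0\}$, $z=\sum_{w\in R}y_w^+w$, and
$\eta=\sum_{w\in R}(y_w^+)^2$. Then $\eta=-\ip zs$ and
\[
\|z\|^2\leq m\eta+\Bigl(\sum_{w\in R}y_w^+\Bigr)^2\leq(m+b)\eta.
\]
Hence $\eta\leq(m+b)\|s\|^2$, and so $1.95\|s\|^2\geq1.71\eta/m$. In view
of (\ref{eq:sum}), it remains to check that
\[
\frac{(\rho+y)^2}m-m-2y-\frac{1.71(y^+)^2}m\leq14m
\]
for $y\geq-\rho$. On $[-\rho,0]$ the left-hand side is convex, and its
values at the endpoints are at most $5m+10$ and $8m+31$. For $y>0$ it is
at most
\[
8m+31+\frac{(4m+10)y-0.71y^2}m
\leq8m+31+\frac{(4m+10)^2}{2.84m},
\]
which is less than $14m$.
\end{IEEEproof}

\subsection{The Bound}

\begin{theorem}
\label{thm:opt}
If\/ $n>10^5$ is odd, then
\[
A(n,(n-1)/2)\leq2n+2.
\]
\end{theorem}

\begin{IEEEproof}
Otherwise there is a code with $M=2n+3=2m+5$ words, where $m\geq10^5$.
Take $t=90$. In Lemma~\ref{lem:stab} we have $e=3$ and
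\[
q(\theta)=2\theta^4+\theta^3-7\theta^2-11\theta-9,
\qquad1\leq\theta\leq3+5/m.
\]
This function is convex on the interval, with $q(1)=-24$, $q(3)=84$, and
$q(3.00005)<84.01$. So $Q<84.01$, and the lemma gives
\begin{equation}
\label{eq:126}
2\sum_ia_i+90b\leq\frac{12.502m}{0.99325}<12.6m.
\end{equation}
In particular $b\leq0.14m$, and Lemma~\ref{lem:main} applies. We insert
$4\tr(TE_0)\leq\|T\|^2+4\|E_0\|^2$ into (\ref{eq:main}). By
Lemma~\ref{lem:E} and $a_i\leq89$,
\begin{align*}
mM&\leq\sum_i\bigl(20a_i+4a_i^2(a_i-1)\bigr)+14mb\\
&\leq15674\cdot2\sum_ia_i+14mb\\
&\leq0.157m\Bigl(2\sum_ia_i+90b\Bigr).
\end{align*}
By (\ref{eq:126}), the last expression is less than $1.98m^2$. This
contradicts $M>2m$.
\end{IEEEproof}

Recall that $A(n,d)=A(n-1,d-1)$ for even $d$.

\begin{corollary}
\label{cor:opt}
Every conference matrix code of length greater than\/ $10^5$ is optimal.
In particular, for every prime power\/ $q\equiv1\pmod4$ with\/ $q>10^5$,
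\[
A(q,(q-1)/2)=A(q-1,(q-3)/2)=2q+2.
\]
\end{corollary}

The value $A(13,6)=32$ shows that some restriction on the length is
necessary. The constant $10^5$ is probably far from best possible, and
the lengths from $25$ to $10^5$ are not decided here.

\section{Properties of the Optimal Codes}
\label{sect:eq}

For $M=2n+2$, the term $(e-2)mM$ in (\ref{eq:main}) vanishes, and the
inequality says that the code is close to an orthogonal array of strength
$2$. This leads to a converse of (\ref{eq:ss}). We do not compute a
threshold for this result.

\begin{theorem}
\label{thm:eq}
For all sufficiently large\/ $n\equiv1\pmod4$, we have\/
$A(n,(n-1)/2)=2n+2$ if and only if there is a conference matrix of
order\/ $n+1$.
\end{theorem}

\begin{IEEEproof}
One direction follows from (\ref{eq:ss}) and Theorem~\ref{thm:opt}. For
the other, let $C$ be an $(n,2n+2,(n-1)/2)$ code. As $d$ is even, we may
replace the last coordinate by a parity check and thus assume that all
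distances are even. Then $a(v)$ is odd for every $v\in C$. All estimates
below are for $n\to\infty$ and are uniform over codewords and
coordinates.

Take $t=n^{1/3}$. Corollary~\ref{cor:stab} gives $\sum_ia_i=O(n)$ and
$b=O(n^{2/3})$. By Lemma~\ref{lem:E} and then (\ref{eq:main}),
\begin{equation}
\label{eq:small}
\|E_0\|,\ \|T\|,\ \|s\|=O(n^{5/6}).
\end{equation}
The rest of the proof has four steps.

\emph{Step 1: Every codeword $w$ has $a(w)=o(n)$.}
We may assume that $w\in R$. By (\ref{eq:uw}),
$|\ip{c_i\pm u_i}w|\leq1+2a_i$, so the paired codewords contribute
$O(tn)=o(n^2)$ to
\[
\sum_{v\in C}\ip vw^2=Mn+w^\top Tw=2n^2+o(n^2).
\]
Let $N'$ be the principal submatrix of $N$ indexed by $R$. It follows
that every row of $N'$ has squared norm $\sigma'_w=n^2+o(n^2)$. By
Lemma~\ref{lem:row} applied to $R$, the spectral radius of $N'$ is at
most $m+b$. Counting closed walks from $w$, we get
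\begin{align*}
(m+b)^2\sigma'_w&\geq(N'^4)_{ww}\\
&\geq(\sigma'_w)^2+\sum_{v\in R}N_{wv}^2(\sigma'_v-N_{wv}^2).
\end{align*}
Division by $\sigma'_w$ shows that $\max_vN_{wv}^2\geq n^2-o(n^2)$, that
is, $a(w)=o(n)$.

By Lemma~\ref{lem:pair} with the threshold $m/40$, the set $R$ now splits
into further pairs. We call these \emph{new} and the earlier ones
\emph{old}. There are $n+1$ pairs in all, and (\ref{eq:uu}) holds for any
two of them. The matrix $E$ still refers to the old pairs.

\emph{Step 2: Every pair has $a_i\in\{1,3\}$.}
Let $c\pm u$ be any pair, with $\|c\|^2=a$. With sums over all $n+1$
pairs, (\ref{eq:uu}) and $\ip cu=0$ give
\begin{align}
Ma+c^\top Tc&=2\sum_i\bigl(\ip c{c_i}^2+\ip c{u_i}^2\bigr)\nonumber\\
&\leq M-2\ip cs+4\sum_i\ip c{c_i}^2.
\label{eq:cc}
\end{align}
By (\ref{eq:small}), both $c^\top Tc$ and $\ip cs$ are $o(n)a$.

The Gram matrix of the new vectors $c_i$ has the form $D+J-F$, where $D$
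is diagonal with entries $a_i-1=o(n)$, $J$ has order $b/2$, and $F$ has
nonnegative entries. Since $F\preceq D+J$, the spectral radius of $F$ is
$o(n)$, and so is that of the Gram matrix. The new pairs therefore
contribute $o(n)a$ to the last sum in (\ref{eq:cc}).

The old pairs contribute $c^\top Ec$. Let $\mu_k=E_{kk}$, and call the
coordinate $k$ \emph{heavy} if $\mu_k>n^{0.9}$. Let $\mu(c)$ be the sum
of $\mu_k$ over the heavy coordinates in the support of $c$. By
(\ref{eq:small}), $c^\top Ec=\mu(c)+o(n)a$, so (\ref{eq:cc}) becomes
\begin{equation}
\label{eq:a3}
(1-o(1))a\leq1+2\mu(c)/n.
\end{equation}
There are $O(n^{0.1})$ heavy coordinates. A support that contains $h$ of
them satisfies $h\leq1+\binom h2$, so Lemma~\ref{lem:E} gives
\[
\sum_{k\text{ heavy}}\mu_k\leq n+1+O(n^{0.2}t)=n+o(n).
\]
Now (\ref{eq:a3}) shows that $a\in\{1,3\}$, and that
\begin{equation}
\label{eq:heavy}
a=3\quad\text{implies}\quad\mu(c)\geq n-o(n).
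\end{equation}
In particular there are no new pairs, and $b=0$.

\emph{Step 3: Every pair has $a_i=1$.}
Let $U$ be the $(n+1)\times n$ matrix with rows $u_i$. Column $k$ of $U$
has $\mu_k$ zeros. Suppose that a pair with $a_i=3$ has at most one heavy
coordinate in the support of $c_i$. By (\ref{eq:heavy}), some column of
$U$ has squared norm $o(n)$. Then $U^\top U$ has an eigenvalue $o(n)$, so
$UU^\top$ has two, contrary to Lemma~\ref{lem:kernel}. Thus every $c_i$
with $a_i=3$ has two heavy coordinates in its support. By
Lemma~\ref{lem:E} there are only $o(n)$ such pairs, and hence
\begin{equation}
\label{eq:mu}
\sum_k\mu_k=\sum_ia_i=n+o(n).
\end{equation}

Let $z$ be the number of columns of $U$ without zeros. No three of them
are pairwise orthogonal, because their length $n+1$ is not divisible by
$4$. A triangle-free graph on $z$ vertices has at most $z^2/4$ edges
(Mantel's theorem), so at least $z^2/4-z/2$ pairs of these columns are
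not orthogonal. Each such pair gives a nonzero entry of the integer
matrix $T$, and (\ref{eq:small}) implies $z=o(n)$. Together with
(\ref{eq:mu}), this shows that $\mu_k=1$ for all but $o(n)$ coordinates
and that the remaining $\mu_k$ sum to $o(n)$. By (\ref{eq:heavy}), no
pair has $a_i=3$.

\emph{Step 4: Completing a conference matrix.}
Every row of $U$ now has exactly one zero, $E_0=0$, and the off-diagonal
entries of $T$ are those of $2U^\top U$. Inequality (\ref{eq:main}) with
$\gamma=2$ reads
\begin{equation}
\label{eq:exact}
\|T\|^2+2\|s\|^2\leq16(n+1).
\end{equation}
Let $\omega$ be the number of coordinates with $\mu_k$ odd. Then
$\omega=n-o(n)$, and $\omega$ is even because $\sum_k\mu_k=n+1$. For
$k\neq l$,
\[
s_k/2\equiv\mu_k,\qquad T_{kl}/2\equiv\mu_k+\mu_l\pmod2.
\]
So $\|s\|^2\geq4\omega$, and the entries $T_{kl}$ with $\mu_k+\mu_l$ odd
contribute at least $8\omega(n-\omega)$ to $\|T\|^2$. By
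(\ref{eq:exact}), $\omega(n-\omega+1)\leq2(n+1)$, which forces
$\omega=n-1$. The squares of the other entries of $T$ then sum to at most
$32$.

Let $V$ consist of the $n-1$ columns of $U$ with $\mu_k$ odd, and write
$V^\top V=nI+\Delta$. The diagonal entries $1-\mu_k$ of $\Delta$ are
nonpositive and sum to at least $-2$. Thus $\Delta$ is an integer matrix
with $\|\Delta\|^2\leq4+8$. In particular $V$ has rank $n-1$. Let $\Pi$
be the orthogonal projection, of rank $2$, onto the kernel of $V^\top$.
The integer matrix $Y=nI-VV^\top$ has diagonal entries $1$ and $2$, and
\[
Y=n\Pi-V\Delta(nI+\Delta)^{-1}V^\top.
\]
The matrix $\Delta(nI+\Delta)^{-1}$ has a bounded number of nonzero
entries, each $O(1/n)$. Hence all entries of $Y-n\Pi$ are $O(1/n)$. The
positive semidefinite matrix $n\Pi$ then has a bounded diagonal and so
bounded entries. Therefore every $3\times3$ minor of $Y$ is $O(1/n)$ and,
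being an integer, is zero. So $Y$ has rank at most $2$. As $Y$ is
symmetric and acts as multiplication by $n$ on the range of $\Pi$, we
conclude that $Y=n\Pi$. Now $0=YV=-V\Delta$ gives $\Delta=0$.

Each column of $V$ thus has one zero, so two diagonal entries of $Y$
equal $1$ and the others equal $2$. Write $Y=XX^\top$, where $X$ is
$(n+1)\times2$ and $X^\top X=nI$. After a rotation, one row of $X$ is
$(1,0)$. The first column of $X$ is then a column of $Y$, so it has
entries $0,\pm1$, and exactly one of them is zero. The rows of $X$ are
therefore among $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$, and
$(0,\pm\sqrt2)$, and the third type occurs. Since $Y$ is an integer
matrix, the fourth type does not occur.

The square matrix $W=[\,V\ X\,]$ has entries $0,\pm1$ and satisfies
$WW^\top=nI$. It has exactly one zero in each row and each column, and a
permutation of its rows is a conference matrix.
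\end{IEEEproof}

\begin{corollary}
If\/ $n\equiv1\pmod4$ is sufficiently large and is not a sum of two
squares, then\/ $A(n,(n-1)/2)\leq2n+1$.
\end{corollary}

\section{Codes of Length $2d+j$}
\label{sect:gen}

It is natural to ask what replaces $2n+2$ for larger $j$. For a code that
is closed under complementation and has $j^2<n$, the Grey--Rankin bound
\cite[Chapter~17]{MS77} states that
\[
M\leq\frac{2(n^2-j^2)}{n-j^2}=2n+2j^2+\frac{2(j^4-j^2)}{n-j^2}.
\]
We show that for fixed $j$ and large $n$ this bound holds for all codes,
which lowers the cubic term in (\ref{eq:balla}) to a quadratic one.

\begin{theorem}
\label{thm:gen}
For every\/ $j\geq1$ and all sufficiently large\/ $n\equiv j\pmod2$,
\[
A(n,(n-j)/2)\leq2n+2j^2.
\]
\end{theorem}

\begin{IEEEproof}
Suppose that there is a code with $M=2n+2j^2+1$ words. Take $t=n^{1/4}$
and $\delta=1/(8j^2)$; implied constants may depend on $j$. By
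Corollary~\ref{cor:stab}, $\sum_ia_i=O(n)$ and $b=O(n^{3/4})$. Let
$\mathcal U$ be the sum of the eigenspaces of $\sum_iu_iu_i^\top$ with
eigenvalues greater than $\delta n$. By Lemma~\ref{lem:kernel},
\begin{equation}
\label{eq:dimU}
\dim\mathcal U\geq L-j^2.
\end{equation}

We first show that the words of $R$ are nearly orthogonal to
$\mathcal U$. Let $\xi$ be the sum of the squared norms of their
projections onto $\mathcal U$, and let $f_i=j+a_i$. By (\ref{eq:uw}),
\begin{align*}
\delta n\xi&\leq\sum_i\sum_{w\in R}\ip{u_i}w^2
\leq\sum_i\sum_{w\in R}f_i\bigl(j-\ip{c_i}w\bigr)\\
&\leq jb\sum_if_i+\Bigl\|\sum_if_ic_i\Bigr\|\,
\Bigl\|\sum_{w\in R}w\Bigr\|.
\end{align*}
Here $\sum_if_i=O(n)$, and
\begin{align*}
\Bigl\|\sum_if_ic_i\Bigr\|^2&\leq j\Bigl(\sum_if_i\Bigr)^2
+\sum_if_i^2a_i=O(n^2),\\
\Bigl\|\sum_{w\in R}w\Bigr\|^2&\leq bn+jb^2=O(n^{7/4}).
\end{align*}
Hence $\xi=O(n^{7/8})$.

Next apply Lemma~\ref{lem:row} to $R$, with the matrix $N'$ as before.
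Summing over the rows gives
\[
\|N'\|^2\leq bm^2+\frac jm\|(N'+mI){\bf 1}\|^2\leq bn^2+O(bn).
\]
The Gram matrix of $R$ thus has squared norm at most
\[
bn^2+j^2b^2+\|N'\|^2\leq 2bn^2+O(bn),
\]
and $\sum_{w\in R}ww^\top$ has the same norm. Let $\lambda_k$ be the
eigenvalues of the compression of the latter matrix to
$\mathcal U^\perp$. Then $\sum_k\lambda_k=bn-\xi$ and
$\sum_k\lambda_k^2\leq2bn^2+O(bn)$. Since
$\lambda/n-\lambda^2/(4n^2)\leq1$ for every real $\lambda$,
\[
\dim\mathcal U^\perp\geq\frac{bn-\xi}n-\frac{2bn^2+O(bn)}{4n^2}
=\frac b2-o(1).
\]
By integrality, $2\dim\mathcal U^\perp\geq b$ for large $n$. Together
with (\ref{eq:dimU}), this gives $M=2L+b\leq2n+2j^2$, a contradiction.
\end{IEEEproof}

We now turn to constructions, which will show that the coefficient of
$j^2$ is best possible. As in \cite{KOP11}, one small configuration is
carried over to infinitely many lengths by a product construction. The
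first lemma provides the configuration. Its first part is the
construction of unbiased bases from nets by Wocjan and Beth \cite{WB05}.

\begin{lemma}
\label{lem:seed}
Let\/ $j\geq2$ be the order of a Hadamard matrix. There are Hadamard
matrices\/ $B_1$ and\/ $B_2$ of order\/ $j^2$ such that\/ $B_1B_2^\top$
has entries\/ $\pm j$. Moreover,
\[
Z=\begin{bmatrix}B_1&B_1\\B_2&B_2\end{bmatrix}
\]
is a sum of an odd number of Hadamard matrices of order\/ $2j^2$.
\end{lemma}

\begin{IEEEproof}
Partition $\mathbb Z_j^2$ into $j$ lines in three ways, according to the
value of $x$, of $y$, and of $x+y$. For the $k$th partition, place each
row of a Hadamard matrix of order $j$ on each line, with zeros elsewhere.
This gives the rows of a matrix $F_k$ of order $j^2$ with
$F_kF_k^\top=jI$. Lines of different partitions meet in one point, so
$F_kF_l^\top$ has entries $\pm1$ for $k\neq l$. The matrices
$B_k=F_kF_3^\top$, $k=1,2$, satisfy $B_kB_l^\top=jF_kF_l^\top$, which
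proves the first claim.

Let $\Lambda$ be the additive group generated by the Hadamard matrices of
order $2j^2$. It contains
\[
H=\begin{bmatrix}B_1&B_1\\B_2&-B_2\end{bmatrix}.
\]
Any vector $x$ with entries $\pm1$ can be made a prescribed row of a
Hadamard matrix by negating columns. Negating that row and subtracting,
we see that $\Lambda$ contains the matrix with $2x$ in that row and zeros
elsewhere. Taking differences, $\Lambda$ contains every integer matrix
that is divisible by $4$.

Similarly, by negating and permuting columns, $({\bf 1},{\bf 1})$ and
$({\bf 1},-{\bf 1})$ can be made any two prescribed rows of a Hadamard
matrix. Interchanging these rows and subtracting gives an element of
$\Lambda$ whose only nonzero rows are $\pm(0,2\cdot{\bf 1})$. Split the
last $j^2$ rows into sets of two and add the corresponding elements. The
sum is congruent to $Z-H$ modulo $4$, so $Z\in\Lambda$. The negative of a
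Hadamard matrix is a Hadamard matrix, so $Z$ is a sum of Hadamard
matrices. Their number is odd because the entries of $Z$ are odd.
\end{IEEEproof}

We assign the summands to the parallel classes of an affine plane, much
as signs are assigned to the lines of a spread in Dillon's construction
of Hadamard difference sets \cite{D74}.

\begin{theorem}
\label{thm:constr}
Let\/ $j\geq2$ be the order of a Hadamard matrix. For every sufficiently
large power\/ $q$ of\/ $2$ and\/ $n=2j^2q^2+j$,
\[
A(n,(n-j)/2)\geq2n+2j^2-2j.
\]
\end{theorem}

\begin{IEEEproof}
Let $K=2j^2$. By Lemma~\ref{lem:seed}, after adding summands $H$ and $-H$
equally often, we can write $Z=H_0+\cdots+H_q$ with Hadamard matrices
$H_l$ of order $K$. For the $l$th parallel class of an affine plane of
order $q$, let $P_l$ be the $q^2\times q^2$ matrix with entry $1$ where
two (possibly equal) points lie on a common line of the class, and $0$
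elsewhere. Then
\[
P_l^2=qP_l,\quad P_lP_{l'}=J\ \ (l\neq l'),\quad\sum_lP_l=qI+J.
\]
Define $X=\sum_lH_l\otimes P_l$. An entry of $X$ is an entry of one $H_l$
if the two points are distinct, and it is an entry of $Z$ otherwise. So
$X$ has entries $\pm1$. Furthermore,
\begin{align*}
XX^\top&=KqI\otimes(qI+J)+\bigl(ZZ^\top-(q+1)KI\bigr)\otimes J\\
&=Kq^2I+\begin{bmatrix}0&2B_1B_2^\top\\2B_2B_1^\top&0\end{bmatrix}
\otimes J.
\end{align*}
The rows of $X$ thus form two sets $\mathcal X_1$ and $\mathcal X_2$,
each consisting of pairwise orthogonal vectors, with inner products
$\pm2j$ between the sets.

The $j^2$ rows of $X'=[\,B_1\ {-B_1}\,]\otimes{\bf 1}^\top$ are pairwise
orthogonal. They are also orthogonal to the rows of $X$, because
\[
XX'^\top=q\,Z[\,B_1\ {-B_1}\,]^\top\otimes{\bf 1}=0.
\]
Add them to $\mathcal X_1$. With all-one vectors of length $j$, let
\[
C=\{(\pm x,{\bf 1}):x\in\mathcal X_1\}\cup
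\{(\pm x,-{\bf 1}):x\in\mathcal X_2\}.
\]
Distinct words in the same part have inner product at most $j$, and words
in different parts have inner product at most $2j-j=j$. The length of $C$
is $Kq^2+j=n$, and its size is $2(Kq^2+j^2)=2n+2j^2-2j$.
\end{IEEEproof}

\begin{corollary}
Let\/ $\beta(j)$ be the limit superior of\/ $A(n,(n-j)/2)-2n$ as\/
$n\to\infty$ with\/ $n\equiv j\pmod2$. Then\/ $\beta(1)=2$, and\/
$\beta(j)=(2+o(1))j^2$ as\/ $j\to\infty$.
\end{corollary}

\begin{IEEEproof}
The first claim follows from Theorem~\ref{thm:opt} and
Corollary~\ref{cor:opt}, and $\beta(j)\leq2j^2$ by Theorem~\ref{thm:gen}.
Let $j'$ be the largest order of a Hadamard matrix not exceeding $j$.
Paley's matrices of order $p+1$, for primes $p\equiv3\pmod4$, and the
prime number theorem for arithmetic progressions give $j'=(1-o(1))j$.
Appending $j-j'$ constant coordinates to the codes of
Theorem~\ref{thm:constr} for $j'$ shows that $\beta(j)\geq2j'^2-2j$.
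\end{IEEEproof}

\end{document}
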